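\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\sm}{\setminus}
\newcommand{\K}{{\mathcal K}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\mathfrak a}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Pol}{Pol}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Plane curves without $k$-fold points]{Homology of Spaces of Immersed Plane Curves without $k$-fold Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 4$ we determine, in all dimensions, the integer homology of the space of immersions $S^1\to\R^2$ having no points of multiplicity $\ge k$. This solves a problem of Arnold for the strata of multiple points. After a factor $S^1$ is split off, the homology lies in dimensions $m(k-3)$ and $m(k-3)+1$ and is described by curves with $m$ multiple points. The first nontrivial homotopy group is given by the cyclic complex of Laurent polynomials. For $k=4$ this is the fundamental group; it is abelian and has elements of every finite order.

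We also find how much of the rational homology is detected by Vassiliev's cohomology classes of finite order: all of it for odd $k$, and all except exactly one line for even $k$.
\end{abstract}

\maketitle

\section*{Introduction}

V.~I.~Arnold \cite{A1} proposed to study immersed plane curves through the discriminant formed by the nongeneric ones. Later he asked for the homology of the complements of its strata of higher codimension \cite[Problem 1996-2]{A2}. The basic series of such strata consists of the curves with a $k$-fold point; the codimension is $k-2$.

V.~A.~Vassiliev \cite{V2} applied his method of simplicial resolutions to this question. It produces cohomology classes of {\em finite order}, and for $k=4$ he found those of dimension 1 and order $\le5$. The homology groups themselves remained unknown, and so did the extent to which classes of finite order determine them. The spectral sequence alone cannot decide this, because infinitely many of its columns contribute to a single dimension. Manifold calculus meets the same difficulty. Its building blocks are known \cite{BW}, \cite{DT}, but the convergence estimates of \cite{AS} do not cover curves in the plane. The closest completeness result is Merkov's theorem \cite{M} that invariants of finite order classify doodles; it concerns $k=3$ and dimension $0$.

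We answer both questions for all $k\ge4$ and in all dimensions.

Fix $k\ge4$ and $r\in\Z$, and put $S^1=\R/2\pi\Z$. Let $E$ be the space of $C^\infty$-immersions $\phi:S^1\to\R^2$ of rotation number $r$ with $\phi'(0)$ directed along the positive horizontal axis. Let $Y_k\subset E$ consist of the curves without points of multiplicity $\ge k$. Rotations of the plane identify the space of all such curves, with arbitrary $\phi'(0)$, with $S^1\times Y_k$. So it is enough to study $Y_k$.

Consider a curve together with $m$ marked points on its image. Its {\em type} is its class under deformations preserving the multiplicities of the marked points. Types are coded by words in a free group (\S~\ref{combing}). The {\em boundary} of a type at a marked point is the signed sum of all ways to push one branch off this point. Let $G_m$ be the group generated by types with $m$ points of multiplicity $k$, modulo the boundaries at points of multiplicity $k+1$. Let $G'_m$ be the group of cycles composed of types with $m$ points of multiplicity $k-1$. The signs and symmetry factors in these definitions are specified in \S~\ref{types}.

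\begin{theorem}\label{main}
For every $q$,
$$\tilde H_q(Y_k;\Z)\ \simeq\bigoplus_{m\ge1:\ q=m(k-3)}G_m\ \ \oplus\bigoplus_{m\ge1:\ q=m(k-3)+1}G'_m .$$
All the groups $G_m$, $G'_m$ have countably infinite rank, and the groups $G'_m$ are free.
\end{theorem}

The first of these groups has a classical algebraic meaning. Let $\A$ be the ideal generated by $t-1$ in $\Z[t,t^{-1}]$. Connes' complex of $\A$ consists of the groups $C^\lambda_p(\A)=\A^{\otimes(p+1)}/(1-\tau)$, where $\tau$ is $(-1)^p$ times the cyclic shift, with the Hochschild differential $b$.

\begin{theorem}\label{first}
The space $Y_k$ is $(k-4)$-connected, and
$$\pi_{k-3}(Y_k)\simeq G_1\simeq C^\lambda_{k-1}(\A)/b\,C^\lambda_k(\A).$$
In particular, $\pi_1(Y_4)$ is abelian. It is the direct sum of a free abelian group of countably infinite rank and of cyclic groups of orders $|n|/\gcd(n,6)$, one for each integer $n\ne0$.
\end{theorem}

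\begin{theorem}\label{complete}
Consider the subspace of $H_*(Y_k;\Q)$ on which all rational cohomology classes of finite order vanish. For odd $k$ it is zero. For even $k$ it is one-dimensional and lies in $H_{k-3}(Y_k;\Q)$.
\end{theorem}

Thus there is a loop of curves without quadruple points which has infinite order in homology, but is not detected by any rational class of finite order. Up to a rational multiple, its class is the only one with this property in the entire rational homology of $Y_4$.
\medskip

The proofs use simplicial resolutions in the sense of \cite{V1}, \cite{V2}, but with a different filtration. We count only the multiple points in the plane, regardless of their multiplicities. For $k\ge4$ the resulting spectral sequence converges (\S~2). Its columns are built from homology groups of braid groups with coefficients in infinite permutation modules. A connected curve passing through all the marked points rigidifies them, so the braid group acts freely and these groups vanish in positive dimensions (\S~1). Theorem~\ref{first} is proved in \S~3. In \S~4 we repeat the calculation with polynomial functions on free groups as coefficients and obtain Theorem~\ref{complete}.

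The strata of self-tangencies and non-immersed curves are not considered here.

\section{Elementary theory}

\subsection{Marked curves and their types.}\label{types}
Let $\Conf_m$ be the space of ordered collections $p=(p_1,\dots,p_m)$ of distinct points of $\R^2$. The circle acts on $E\times\Conf_m$ as follows: we shift the parameter of the curve, and then rotate the plane to restore the direction of $\phi'(0)$.

Let $j=(j_1,\dots,j_m)$, where each $j_i$ is a nonnegative integer or the symbol $*$. Denote by $X(j)$ the set of $(\phi,p)\in E\times\Conf_m$ such that $\phi^{-1}(p_i)$ has exactly $j_i$ points whenever $j_i\ne*$. The points $p_i$ with $j_i\ne*$ are called {\em punctures}, and their preimages are called {\em passes}. We always write $n$ for the number of passes and $v$ for the number of punctures with $j_i\ge1$. Let $\bar X(j)$ be the quotient of $X(j)$ by the permutations of the points that preserve $j$.

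Two preimages of a point cannot collide in a family of immersions. Hence the multiplicity of $p_i$ is upper semicontinuous, and the passes vary continuously on $X(j)$.

\begin{definition}
Suppose that $v=m$. A {\em type} is a path component of $\bar X(j)$. An {\em orientation} of a marked curve is an ordering of its passes up to even permutations. A {\em twisted orientation} is such an ordering of the disjoint union of its passes and its marked points. The group $C(j)$ is generated by the deformation classes of oriented marked curves, with the relation that reversing the orientation changes the sign. Twisted orientations define the group $C^-(j)$ in the same way. For a type $\gamma$, let $g(\gamma)$ be the number of cyclic permutations of the passes realized by loops in $\gamma$.
\end{definition}

Let $s$ be a pass through a point $p_i$ with $j_i\ge2$. Push the branch at $s$ slightly to its left or to its right. This gives two marked curves $\gamma_s^\pm$. We orient them so that writing $s$ in front of their ordering gives the ordering of $\gamma$. In either version of orientation, put
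$$\partial_{p_i}\gamma=\sum_{s\in\phi^{-1}(p_i)}(\gamma_s^+-\gamma_s^-),\qquad \partial=\sum_i\partial_{p_i}.$$

\begin{definition}
The group $G_m$ is the quotient of $C^-(k,\dots,k)$ by all elements $\partial_{p_1}\gamma$, where $\gamma$ has multiplicities $(k+1,k,\dots,k)$. The group $G'_m$ consists of those elements of $C(k-1,\dots,k-1)\otimes\Q$ which are annihilated by $\partial$ and are integer combinations of the elements $\gamma/g(\gamma)$. All these sequences have length $m$.
\end{definition}

\subsection{Homotopy types of the strata.}
Let $T(j)$ be the space of collections of disjoint subsets $J_i\subset S^1$ of cardinalities $j_i$, one for each puncture. For $n>0$ it has finitely many components, each homotopy equivalent to a circle. Put
$$B(j)=\Conf_m\times T(j),\qquad D(j)=\{(\phi,p,J)\in E\times B(j):\ J_i\subset\phi^{-1}(p_i)\}.$$
Then $X(j)$ is the open subset of $D(j)$ where there are no further passes.

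\begin{lemma}\label{hprin}
The following hold over every open subset of $B(j)$.

a) The projection $D(j)\to B(j)$ is a weak homotopy equivalence.

b) If $n>0$, then $X(j)$ is weakly equivalent to a covering of $B(j)$. Its fiber $\Omega$ is the product, over the $n$ arcs between consecutive passes $s,s'$, of the sets of homotopy classes of paths in the punctured plane which leave $\phi(s)$ in the direction $rs$ and arrive at $\phi(s')$ in the direction $rs'$.

c) If $n=0$, then the inclusion of $X(j)$ into the bundle of free loop spaces of the punctured planes is a weak equivalence.
\end{lemma}

\begin{proof}
We use the parametric and relative form of Smale's theorem \cite{Sm}, \cite{EM}. It allows us to replace immersions by pairs $(\theta,\phi)$. Here $\theta:S^1\to S^1$ has degree $r$ and $\theta(0)=0$, while $\phi$ is a smooth map satisfying the same incidence conditions and having a nonzero derivative of direction $\theta(s)$ at each $s\in\bigcup J_i$. The space of maps $\theta$ is contractible, so we may take $\theta(s)=rs$. In case a), the remaining maps $\phi$ form a convex set. In case b), they amount to $n$ independent paths with prescribed ends in an aspherical surface, and such path spaces have contractible components. In case c), they are free loops.
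\end{proof}

In particular, $E$ is weakly contractible.

\subsection{Combing.}\label{combing}
Suppose that $n>0$, and fix a point of $B(j)$. Choosing an element of $\Omega$, we identify $\Omega$ with $\Phi^n$, where $\Phi$ is the free fundamental group of the punctured plane. The pure braid group $P_m=\pi_1(\Conf_m)$ acts on $\Omega$. Each braid acts as a composition of a translation and an automorphism of $\Phi^n$ which is trivial on the abelianization.

Start at any pass and go once along the curve. Renumber the points so that $p_1,\dots,p_v$ are the visited punctures, in the order of the first visits. Let $K_i$ be the kernel of the map $P_m\to P_i$ forgetting the last $m-i$ points. Then $P_m=K_1\supset\dots\supset K_m=1$, and by \cite{FN} the quotient
$$F_i=K_{i-1}/K_i=\pi_1(\R^2\sm\{p_1,\dots,p_{i-1}\},p_i)$$
is free. The next lemma says that the curve determines Artin's combing of a braid.

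\begin{lemma}\label{comb}
For $2\le i\le v$ there is a map $c_i:\Omega\to F_i$ such that
$$c_i(g\omega)=\bar g\,c_i(\omega)\quad\text{for } g\in K_{i-1},$$
where $\bar g$ is the class of $g$ in $F_i$. This map is a composition of a homomorphism $\Phi^n\to F_i$, a translation and, possibly, the inversion.
\end{lemma}

\begin{proof}
The arc ending at the first pass through $p_i$ starts at one of the points $p_1,\dots,p_{i-1}$. Consider its class as a path to $p_i$ in $\R^2\sm\{p_1,\dots,p_{i-1}\}$. Such classes form a covering of $\Conf_i$, so $K_i$ acts on them trivially. When only $p_i$ moves, this is the universal covering. Hence $F_i$ acts on these classes simply transitively, and we identify their set with $F_i$.
\end{proof}

If $v=m$, every $P_m$-orbit contains a unique element with $c_2=\dots=c_m=1$: we make $c_2,c_3,\dots$ trivial one after another, using elements of $K_1,K_2,\dots$. We call it the {\em normal form}. So a type with a chosen first pass is coded by the sequence of visited points and $n$ words in normal form.

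\begin{proposition}\label{cd}
a) The homology of $X(j)$ and of $\bar X(j)$, with any local coefficients, vanishes in dimensions greater than $m-v+1$.

b) If $v=m$, each type $\gamma$ is weakly equivalent to a circle. An orbit of the circle action represents $g(\gamma)$ times a generator of $\pi_1(\gamma)$.
\end{proposition}

\begin{proof}
If $n=0$, use Lemma~\ref{hprin}c. The components of the fiber are homotopy equivalent to graphs, and the braid group has cohomological dimension $m-1$.

Let $n>0$. A component of $X(j)$ is a $K(\pi,1)$, where $\pi\subset P_m\times\Z$ is the stabilizer of some $\omega\in\Omega$. By Lemma~\ref{comb}, a pure braid fixing $\omega$ belongs successively to $K_2,\dots,K_v$. The group $K_v$ is an iterated extension of $m-v$ free groups. So the cohomological dimension of $\pi$ is at most $m-v+1$. The fundamental group of the corresponding component of $\bar X(j)$ contains $\pi$ with finite index. It is torsion free, since it embeds in the fundamental group of an aspherical manifold covered by $B(j)$. By Serre's theorem it has the same cohomological dimension.

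Let $v=m$. The passes define a map from $\gamma$ to the space of $n$-point subsets of $S^1$, whose fundamental group $\Z$ is generated by the cyclic shift. A loop in the kernel of $\pi_1(\gamma)\to\Z$ permutes neither the passes nor the marked points, so it lies in $\pi\cap P_m=1$. An orbit is mapped to $\pm n$. This gives b).
\end{proof}

\section{Homology in terms of the resolved discriminant}

\subsection{Finite-dimensional approximations.}
The space $E$ is open in the vector space $\K$ of smooth curves with horizontal $\phi'(0)$. Choose subspaces $\K_1\subset\K_2\subset\cdots$ with $\dim\K_\Delta=\Delta$, refining the filtration of trigonometric polynomial curves by degree. For a space $X$ mapped to $\K$, let $X_\Delta$ be the preimage of $\K_\Delta$. It will always be locally compact. The coboundary into one of the half-spaces bounded by $\K_\Delta$, followed by extension by zero, gives a map $H_c^a(X_\Delta)\to H_c^{a+1}(X_{\Delta+1})$ of cohomology groups with compact supports. Put
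$$h_q(X)=\varinjlim_\Delta H_c^{\Delta-q}(X_\Delta).$$
Coefficients in a sheaf are allowed. These groups are dual to the Borel--Moore groups of \cite{V2}. We use the following standard properties.

(H1) An open subset $U\subset X$ gives an exact sequence
$$\cdots\to h_q(U)\to h_q(X)\to h_q(X\sm U)\to h_{q-1}(U)\to\cdots.$$
A proper map $X'\to X$ over $\K$ induces $h_*(X)\to h_*(X')$. This is an isomorphism if the fibers are contractible.

(H2) If $X_\Delta$ is semialgebraic of dimension $\le\Delta-c$ for large $\Delta$, then $h_q(X)=0$ for $q<c$.

(H3) For open $U\subset E$ we have $h_q(U)=H_q(U)$. If $U$ is open in $E\times\Conf_m$ and $X$ is closed in $U$, then $h_q(X)=H_{q+2m}(U,U\sm X)$.

(H4) For open $X\subset D(j)$ we have $h_{e+n-2m}(X)=H_e(X;o)$, where $o$ is the local system of orientations, i.e.\ of orderings of $\bigcup J_i$ up to even permutations.

The last two properties follow from Poincar\'e duality and approximation of compact families by trigonometric polynomials. In (H4), Hermite interpolation shows that for large $\Delta$ the space $D(j)_\Delta$ is open in an affine bundle over $B(j)$ and has dimension $\Delta+2m-n$.

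\subsection{The resolution and its filtration.}
Let $Z(\phi)\subset\R^2$ be the set of points of multiplicity $\ge k$. Denote by $R_m$ the space of pairs $(\phi,\mu)$, where $\phi\in E$ and $\mu$ is a nonnegative measure consisting of at most $m$ atoms in $Z(\phi)$. We allow $\mu=0$ and use the weak topology. Such a measure is determined by finitely many moments, so $(R_m)_\Delta$ is semialgebraic. We have closed inclusions $E=R_0\subset R_1\subset\cdots$, and $Y_k$ is open in every $R_m$.

\begin{proposition}\label{conv}
The map $H_q(Y_k)\to h_q(R_m)$ is an isomorphism for $q<(m+1)(k-3)$.
\end{proposition}

\begin{proof}
For fixed $a$ and large $\Delta$, the curves in $E_\Delta$ with $|Z(\phi)|\ge a$ form a set of codimension $\ge a(k-2)$. Indeed, this set is the projection of $D(k,\dots,k)_\Delta$, with $a$ marked points. Let $\Theta$ be its closure for $a=m+1$.

Outside $\Theta$, the nonempty fibers of $(R_m\sm Y_k)_\Delta\to E_\Delta$ are closed orthants of positive dimension. Their groups $H_c^*$ vanish, so only the part over $\Theta$ contributes to $H_c^*((R_m\sm Y_k)_\Delta)$. There the fibers have dimension $\le m$ if $Z(\phi)$ is finite, and $\le3m$ otherwise. The codimension of the latter case tends to infinity with $\Delta$. Hence this part has dimension $\le\Delta-(m+1)(k-2)+m$. Thus $h_q(R_m\sm Y_k)=0$ for $q\le(m+1)(k-3)$, and we apply (H1).
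\end{proof}

\subsection{The columns of the spectral sequence.}\label{columns}
Put
$$L_q(m)=h_q(R_m\sm R_{m-1}),\qquad q_m=m(k-3).$$

\begin{proposition}\label{col}
We have $L_{q_m}(m)\simeq G_m$ and $L_{q_m+1}(m)\simeq G'_m$. All the other groups $L_q(m)$ vanish.
\end{proposition}

\begin{proof}
Let $W\subset E\times\Conf_m$ be the closed set where all $p_i$ have multiplicity $\ge k$. The space $R_m\sm R_{m-1}$ is a bundle with fiber $(0,\infty)^m$ over the quotient $W/S_m$ by the symmetric group. So $L_q(m)=h_{q+m}(W/S_m;\mathrm{sgn})$, where $\mathrm{sgn}$ is the sign local system. We estimate this group from two sides.

{\em Low dimensions.} Stratify $W$ by the number of passes $n\ge km$. By (H2) and (H4), the strata with $n$ or more passes contribute to $L_q(m)$ only for $q\ge n-3m$. Thus $L_q(m)=0$ for $q<q_m$, and $L_{q_m}(m)$ is the cokernel of the boundary map
$$C^-(k+1,k,\dots,k)\to C^-(k,\dots,k).$$
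Near a marked curve, the signed distances from the marked points to the branches through them are independent coordinates. The passes of a nearby curve correspond to the vanishing coordinates. So the strata are locally those of a union of coordinate hyperplanes, and the boundary map is $\pm\partial_{p_1}$. This gives $G_m$.

{\em High dimensions.} Let $U_i$ be the open set where $p_i$ has multiplicity $<k$. For $A\subset\{1,\dots,m\}$ put $U_A=\bigcap_{i\in A}U_i$, and let $\Z_{U_A}$ be the constant sheaf on it extended by zero. Since $W$ is the complement of $\bigcup U_i$, we have the Mayer--Vietoris resolution
\begin{equation}\label{mv}
0\to\Z_{U_{\{1,\dots,m\}}}\to\dots\to\bigoplus_i\Z_{U_i}\to\Z\to\Z_W\to0 .
\end{equation}
It is $S_m$-equivariant if the term $\Z_{U_A}$ is twisted by the sign of permutations of $A$. Stratify $U_A$ by the sets $X(j)$ with $j_i\le k-1$ for $i\in A$ and $j_i=*$ otherwise. Passing to the quotient by $S_m$, we obtain a finite spectral sequence converging to $L_*(m)$. The group $H_e(\bar X(j))$, with coefficients in a local system of rank one, occurs in it in dimension
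$$q=|A|+n+e-3m .$$
Here $|A|\le m$, $n\le v(k-1)$, and $e\le m-v+1$ by Proposition~\ref{cd}. Therefore
\begin{equation}\label{bound}
q\le q_m+1-(m-v)(k-2).
\end{equation}
So $L_q(m)=0$ for $q>q_m+1$. Moreover, since $k\ge4$, only the strata with $v=m$ contribute in dimensions $\ge q_m$. On them the two sign systems cancel, and the coefficient system is $o$.

The stratum $X(k-1,\dots,k-1)$ is closed in $U_{\{1,\dots,m\}}$. The connecting map of (\ref{mv}), followed by restriction to this stratum, gives homomorphisms
\begin{equation}\label{rho}
\rho:L_{q_m+e}(m)\to H_e(\bar X(k-1,\dots,k-1);o),\qquad e=0,1.
\end{equation}
Besides these two target groups, the only term of dimension $\ge q_m$ is $H_1(\bar X(k-2,k-1,\dots,k-1);o)$, of dimension $q_m$. Hence $\rho$ identifies $L_{q_m+1}(m)$ with the kernel of the boundary map between the two groups $H_1$.

Sweeping cycles by the circle action defines an operator $\beta$ of degree 1. All our strata are invariant, so by (H3) it commutes up to sign with the boundary maps and with $\rho$. By Proposition~\ref{cd}b, the group $H_1(\gamma;o)$ vanishes if $o$ is nontrivial on $\gamma$, and otherwise is freely generated by $\beta(\gamma)/g(\gamma)$. The boundary map on the groups $H_0$ is $\pm\partial$, as above. So the kernel is $G'_m$.
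\end{proof}

The group $G'_m$ is free, being a subgroup of a free abelian group. Now consider the exact sequence
$$L_q(m)\to h_q(R_m)\to h_q(R_{m-1})\to L_{q-1}(m).$$
By induction, $h_q(R_{m-1})=0$ for $q>q_{m-1}+1$, and $q_{m-1}+1\le q_m$. So the last map is always zero, and we get short exact sequences
\begin{equation}\label{ses}
0\to L_q(m)\to h_q(R_m)\to h_q(R_{m-1})\to0 .
\end{equation}
Both outer terms are nonzero only if $k=4$ and $q=m\ge2$. Then the right one is the free group $G'_{m-1}$, and the sequence splits. Together with Proposition~\ref{conv}, this proves Theorem~\ref{main} except for the assertion on ranks, which is proved in \S~\ref{one}.

\subsection{The circle action.}

\begin{proposition}\label{circle}
For $m\ge2$, the map $\beta:G_m\otimes\Q\to G'_m\otimes\Q$ is an isomorphism, and both maps (\ref{rho}) are rationally injective.
\end{proposition}

\begin{proof}
All coefficients here are rational. Up to a shift of dimensions, $L_*(m)$ is the antisymmetric part of the homology of the pair $(E\times\Conf_m,\bigcup U_i)$. We claim that the $S^1$-equivariant homology of this pair vanishes in large dimensions.

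Assume this, and consider the Gysin sequence
$$L^{S^1}_{q+2}\to L^{S^1}_q\to L_{q+1}\to L^{S^1}_{q+1}\to L^{S^1}_{q-1}$$
of the antisymmetric parts. The highest nonzero group $L_q^{S^1}$ injects into $L_{q+1}$. So $L_*^{S^1}$ is concentrated in dimension $q_m$, and $\beta:L_{q_m}\to L^{S^1}_{q_m}\to L_{q_m+1}$ is a composition of isomorphisms. Since $\rho$ is injective for $e=1$ and $\rho\beta=\pm\beta\rho$, it is also injective for $e=0$.

To prove the claim, note the following. Suppose that a space maps equivariantly to a circle rotated with nonzero speed. Then the Euler class of its Borel construction vanishes rationally. By the Gysin sequence, its equivariant homology (also relative or twisted) is a quotient of the ordinary homology.

Let $\theta(s)$ be a continuous branch of $\arg\phi'(s)$, and let $\chi(\phi)\in\R/2\pi\Z$ be the mean value of $\theta(s)-rs$. The function $\chi(\phi)-\arg(p_2-p_1)$ is invariant under rotations of the plane. It increases by $ra$ when the parameter is shifted by $a$. This proves the claim for $r\ne0$.

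Let $r=0$. On a stratum $X(j)$ with $n>0$, the sum of the passes is a map to a circle of the required kind. So in the equivariant version of the spectral sequence of \S~\ref{columns} these strata contribute only to finitely many dimensions. We may therefore replace $U_i$ by the set of curves missing $p_i$. We may also normalize the curves by the condition $\chi(\phi)=0$; then the circle acts only on the parameter. By Lemma~\ref{hprin}c, each intersection $U_A$ can now be replaced by the bundle over $\Conf_m$ of free loop spaces of the surfaces $\R^2\sm\{p_i:i\in A\}$. It is enough to prove the claim for one fiber.

A component consisting of noncontractible loops is a homotopy circle in which the orbits are essential. Its equivariant homology is that of a point. The remaining component is equivalent to its subspace of constant loops. So in large dimensions only the constant loops matter. They form the pair $(\R^2,\bigcup_i(\R^2\sm\{p_i\}))$, which is $(\R^2,\R^2)$ because $m\ge2$.
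\end{proof}

\section{Calculation of the first nontrivial group}

\subsection{Curves with one marked point.}\label{one}
Let $m=1$; then the two kinds of orientation agree. The difference $\arg(\phi(s)-p_1)-\arg\phi'(s)$ equals $0$ modulo $2\pi$ just after a pass, and $\pi$ just before a pass. So its increment along an arc between consecutive passes is $2\pi a$ with $a\in\Z+\frac12$. We call $a$ the {\em label} of the arc. By Lemma~\ref{hprin}b, types with $n$ passes correspond bijectively to cyclic sequences of $n$ labels. (For triple points, classifications of this kind were used by Tchernov \cite{T} and Nowik \cite{N}.)

Pushing a branch off $p_1$ joins two arcs with labels $a,a'$ into one. Its label is $a+a'\pm\frac12$, depending on the side. On the other hand, the elements $y_a=t^{a+1/2}-t^{a-1/2}$ form a basis of $\A$, and
$$y_ay_{a'}=y_{a+a'+1/2}-y_{a+a'-1/2}.$$
Order the passes $s_0,\dots,s_{n-1}$ along the circle, let $a_i$ be the label of the arc ending at $s_i$, and send the oriented type to $y_{a_0}\otimes\dots\otimes y_{a_{n-1}}$. Removing $s_i$ carries the sign $(-1)^i$. We obtain the following statement.

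\begin{proposition}\label{connes}
There are isomorphisms $C(n)\simeq C^\lambda_{n-1}(\A)$ taking $\partial$ to $\pm b$. In particular, $G_1\simeq C^\lambda_{k-1}(\A)/b\,C^\lambda_k(\A)$, and the map $\rho:G_1\to C(k-1)$ is induced by $\pm b$. \qed
\end{proposition}

We recall some facts on cyclic homology \cite[\S\S~2.1, 2.2]{L}. The cyclic bicomplex of $\A$ is isomorphic to the reduced normalized $(b,B)$-complex of $\Z[t,t^{-1}]$. The latter is graded by the total degree in $t$, called the {\em weight}. Accordingly, $C_p^\lambda(\A)$ is generated by the words
$$(n_0,\dots,n_p)=(t^{n_0}-1)\otimes\dots\otimes(t^{n_p}-1),\qquad n_i\ne0,$$
of weight $\sum n_i$. The differential $b$ adds cyclically neighboring entries, with alternating signs, and words containing zero are omitted. Over $\Q$, Connes' complex computes the cyclic homology $HC_*$.

By Burghelea's theorem \cite{Bu}, \cite[\S~7.4]{L}, for $p>0$ the part of weight $n$ in $HC_p(\A)$ is $0$ for even $p$ and $\Z/n\Z$ for odd $p$. For $n\ne0$ it is $H_p(\Z/n\Z)$, naturally with respect to the substitutions $t\mapsto t^a$, $a\ne0$. In particular,
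\begin{equation}\label{kernel}
\ker\big(\rho:G_1\otimes\Q\to C(k-1)\otimes\Q\big)=HC_{k-1}(\A)\otimes\Q=
\begin{cases}\Q,& k\text{ even},\\ 0,& k\text{ odd}.\end{cases}
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{main}]
There are countably many types. The words $(a,2a,4a,\dots,2^{k-1}a)$, $a\ge1$, have distinct weights. The boundary of each consists of $k$ different cyclic words without symmetries. So $b\,C^\lambda_{k-1}(\A)$ has infinite rank, and hence so do $G_1$ and $G'_1$.

To a curve with $m$ marked points assign the product of the $m$ types obtained by keeping one point at a time. This respects the relations, and gives a map from $G_m\otimes\Q$ to the $m$-th symmetric power of $G_1\otimes\Q$ for odd $k$, and to its $m$-th exterior power for even $k$. The map is onto. Indeed, inserting loops around $p_i$ into the paths of Lemma~\ref{hprin}b changes the labels at $p_i$ arbitrarily and does not change those at the other points. So $G_m$ has infinite rank. By Proposition~\ref{circle}, the same holds for $G'_m$.
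\end{proof}

\subsection{Torsion for $k=4$.}
The group $C_2^\lambda(\A)$ is free. So for $k=4$ the group $G_1$ is the sum of the homology group $H_3^\lambda$ of Connes' complex and the free group $b\,C_3^\lambda(\A)$ of infinite rank.

\begin{proposition}\label{tors}
The part of weight $n$ in $H_3^\lambda$ is $\Z$ for $n=0$, and is cyclic of order $|n|/\gcd(n,6)$ for $n\ne0$.
\end{proposition}

\begin{proof}
The filtration of the cyclic bicomplex by rows gives a spectral sequence
$$E^1_{p,q}=H_q\big(\Z/(p+1);\A^{\otimes(p+1)}\big)\ \Rightarrow\ HC_{p+q}(\A),\qquad E^2_{p,0}=H^\lambda_p ,$$
where the generator of $\Z/(p+1)$ acts as $\tau$. In the $(b,B)$-complex this is the filtration by the number of factors different from $1$, so the spectral sequence splits by weights.

Only words with a cyclic symmetry contribute for $q>0$. Thus $E^1_{0,q}=0$ for $q>0$. Each word $(a,a)$ spans a sign representation; it contributes $0$ to $E^1_{1,1}$ and $\Z/2$ to $E^1_{1,2}$. Each word $(a,a,a)$ contributes $\Z/3$ to $E^1_{2,1}$. It follows that $HC_3(\A)\to H_3^\lambda$ is onto. Its kernel is zero in weight $0$ and has order dividing $\gcd(n,6)$ in weight $n\ne0$.

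Suppose that $w\in\{2,3\}$ divides $n\neq0$. Consider the ring maps $\Z[x]\to\Z[x,x^{-1}]\to\Z[t,t^{-1}]$, where $x\mapsto t^{n/w}$. In positive weights the first is an isomorphism on Hochschild homology, hence on cyclic homology. On the part of weight $w$ in $HC_3$, the second induces the injection $H_3(\Z/w)\to H_3(\Z/n)$. The image dies in $H_3^\lambda$, because no word of four positive integers has sum $w$. So the kernel has order exactly $\gcd(n,6)$.
\end{proof}

\begin{example}
Filter the presentation of $G_1$ for $k=4$ by the powers of $x=t-1$, and write $[abcd]$ for $x^a\otimes x^b\otimes x^c\otimes x^d$. In degree 4 there is one generator $[1111]$, of order 2. In degree 5 there is one generator, and $b[11111]=5[2111]$. In degree 6 there are three generators $[3111]$, $[2211]$, $[2121]$ and one relation $b[21111]=2[3111]+[2121]$. The resulting groups $\Z/2$, $\Z/5$, $\Z^2$ agree with the classes of orders 3, 4, 5 in \cite[Theorem 3]{V2}.
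\end{example}

\subsection{Commutativity of the fundamental group.}
The complement of $Y_k$ in $E$ has codimension $k-2$, so $Y_k$ is $(k-4)$-connected by general position. In view of the Hurewicz theorem and Propositions~\ref{connes} and~\ref{tors}, the next statement completes the proof of Theorem~\ref{first}.

\begin{proposition}
The group $\pi_1(Y_4)$ is abelian.
\end{proposition}

\begin{proof}
Let $Y^\flat\subset Y_4$ consist of the curves whose height has a unique global minimum, nondegenerate and attained at $s=0$. Take a loop $\phi_u$ in $Y_4$ based at a generic curve of $Y^\flat$. After a small perturbation, the whole family has finitely many triple points, and none of them lies on the vertical line through the corresponding point $\phi_u(0)$. Choose $\varepsilon$ so small that, for all $u$, the arc $|s|\le\varepsilon$ is a graph over the horizontal axis and the vertical strip spanned by it contains no triple point of $\phi_u$.

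Let $\eta\ge0$ be a smooth function supported in $(-1,1)$ with a unique global maximum, nondegenerate and attained at $0$. Consider the curves
$$\phi_u(s)-\big(0,\,c\,\eta(s/\varepsilon)\big),\qquad c\ge0 .$$
The moving arc remains a graph in the same strip, so it meets only points of multiplicity $\le2$ of the rest of the curve. Hence all these curves lie in $Y_4$. For large $c$ they lie in $Y^\flat$, and the base curve stays in $Y^\flat$ for all $c$. Thus $\pi_1(Y^\flat)\to\pi_1(Y_4)$ is onto.

In a compact family in $Y^\flat$, the lowest arcs can be made standard by isotopies of the plane and reparametrizations. Cutting them off, we see that $Y^\flat$ is weakly equivalent to a space of long curves without quadruple points, with a fixed rotation number. Here a long curve is a properly immersed arc in a disc, standard near its ends. All long curves without quadruple points form a homotopy associative $H$-space under concatenation. By the Whitney--Graustein theorem and general position, its components form the group $\Z$ of rotation numbers. So all the components are homotopy equivalent to that of the unit, and their fundamental groups are abelian.
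\end{proof}

\section{Cohomology classes of finite order}

In this section all coefficients are rational.

\subsection{Definition.}
Let $\sigma^N$ be the space of pairs $(\phi,\nu)$ of the following kind. Here $\phi\in E$, and $\nu$ is a nonnegative, finitely supported measure on the space of $k$-point subsets of $S^1$. Each atom of $\nu$ must be mapped by $\phi$ to one point, and the union of all the atoms must contain at most $N$ points. The space $Y_k$ is open in $\sigma^N$.

\begin{definition}
A class in $H^q(Y_k)$ has {\em finite order} if, as a linear function on $H_q(Y_k)$, it factors through $h_q(\sigma^N)$ for some $N$.
\end{definition}

This is the notion of \cite{V2}. Indeed, the measures of mass 1 form the simplicial resolution of the discriminant constructed there. Its filtration by $N$ is cofinal with the filtration by complexity, since a configuration of complexity $i$ has between $i$ and $2i$ points. The space $\sigma^N$ is the open mapping cylinder of the projection of the $N$-th term to the contractible space $E$. So for $q>0$ our linear functions are the linking numbers with stable cycles lying in a finite term of the resolution.

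Let $\sigma^N_m\subset\sigma^N$ be the closed subset where the image of $\nu$ in the plane has at most $m$ atoms. Taking this image gives a proper map $\sigma_m^N\to R_m$, compatible with the filtrations by $m$. So we get maps
$$L_q(m)\to L_q^N(m):=h_q(\sigma^N_m\sm\sigma^N_{m-1}).$$

\begin{proposition}\label{fincol}
a) $L_q^N(m)=0$ for $q<q_m$.

b) The direct limit over $N$ of the dual spaces $L^N_q(m)^*$ vanishes for $q>q_m+1$.

c) If $x\in L_q(m)$ and $\rho(x)\ne0$, then $x$ has a nonzero image in $L_q^N(m)$ for some $N$.
\end{proposition}

The next two subsections prove this proposition.

\subsection{Weighted passes.}
Let $Q^N$ be the space of triples $(\phi,p,\lambda)$, where $(\phi,p)\in E\times\Conf_m$ and $\lambda:\phi^{-1}\{p_1,\dots,p_m\}\to[0,1]$ is nonzero at no more than $N$ points. We topologize $\lambda$ as the measure $\sum\lambda(s)\delta_s$. The projection $Q^N\to E\times\Conf_m$ is proper and has contractible fibers.

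Call a pass {\em active} if $\lambda(s)=1$. Define the subsets $W^N$, $U_i^N$, $X^N(j)$ of $Q^N$ by the same conditions as $W$, $U_i$, $X(j)$, but counting only the active passes. Again the sets $U_i^N$ are open, and $W^N$ is the complement of their union.

\begin{lemma}\label{cube}
The group $L^N_q(m)$ is the antisymmetric part of $h_{q+m}(W^N)$, and the map $L_q(m)\to L_q^N(m)$ is induced by the projection $W^N\to W$.
\end{lemma}

\begin{proof}
After ordering the $m$ points and splitting off their masses, $\sigma^N_m\sm\sigma^N_{m-1}$ becomes a space $\hat W^N$ of collections $(\phi,p,\nu_1,\dots,\nu_m)$, where $\nu_i$ is a probability measure on the $k$-subsets of $\phi^{-1}(p_i)$. Define $W^N\to\hat W^N$ by giving each such subset a mass proportional to the product of its weights $\lambda(s)$. Both spaces are proper over $W$, so it suffices to compare their fibers.

Consider the sets $H$ of at most $N$ passes containing at least $k$ passes through each $p_i$. Both fibers are unions of closed polyhedra indexed by these sets, namely of the points supported in $H$. In $\hat W^N$ such a polyhedron is a product of simplices. In $W^N$ it is star-shaped with respect to the indicator function of $H$. In both cases, an intersection of polyhedra is the polyhedron of the intersection of the sets, or is empty if this intersection is not one of our sets. Our map respects these covers, so it is a homotopy equivalence of the fibers.
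\end{proof}

For $n>0$, let $\I$ be the augmentation ideal of $\Q[\Omega]=\Q[\Phi^n]$. Its powers do not depend on the identification of $\Omega$ with $\Phi^n$. The following lemma is similar to Beilinson's description of the truncated group ring of a fundamental group \cite[\S~3]{DG}.

\begin{lemma}\label{trunc}
If $0<n\le N$, then
$$h_{e+n-2m}(X^N(j))\simeq H_e\big(B(j);\,o\otimes\Q[\Omega]/\I^{N-n+1}\big).$$
The maps from $h_{e+n-2m}(X(j))=H_e(B(j);o\otimes\Q[\Omega])$, and those between different $N$, are induced by the projections of coefficients. If $n=0$, the left-hand side vanishes for $e>m$.
\end{lemma}

\begin{proof}
Forgetting the weights at the points with $j_i=*$ is a proper map with contractible fibers. So we may assume that these weights are zero. Then $X(j)$ is the open subset of $X^N(j)$ where all passes are active.

Let $n>0$, and restrict everything to a contractible open subset of $B(j)$. Filter $X^N(j)$ by the number $l\le N-n$ of passes with $0<\lambda<1$. The $l$-th stratum is the product of $(0,1)^l$ and the space of curves with $l$ additional distinguished passes. By Lemma~\ref{hprin}a, its components are weakly contractible. They are indexed by the $n$-tuples of words of total length $l$ which list the punctures visited by each of the $n$ arcs. All of them have dimension $\Delta+2m-n$ in the $\Delta$-th approximation. Hence $h_*(X^N(j))$ is concentrated in dimension $n-2m$. By the Magnus expansion, it has the same rank as $\Q[\Omega]/\I^{N-n+1}$.

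Take a curve with exactly $l$ additional passes, and let $\delta\in\Q[\Omega]$ be the alternating sum of the $2^l$ ways to push them off the punctures. By Lemma~\ref{hprin}b, these elements span $\I^l$. Near this curve, $X^{n+l}(j)$ is the product of a ball and $l$ tripods
$$\{(x,\lambda)\in\R\times[0,1):\ x\lambda=0\},$$
where $x$ is the signed distance from the puncture to the branch. In the group $H^1_c$ of a tripod, the difference of the rays $x>0$ and $x<0$ equals, up to sign, the ray $\lambda>0$. So the image of $\delta$ is, up to sign, the class of the cell where all $l$ weights are positive. This is the generator of the $l$-th stratum indexed by the words of our curve. Its restriction to $X^N(j)$ is zero for $N<n+l$.

Thus the map $\Q[\Omega]\to h_{n-2m}(X^N(j))$ is onto and annihilates $\I^{N-n+1}$. Comparing ranks, we get the required isomorphism locally. The Leray spectral sequence of a good cover of $B(j)$ makes it global.

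If $n=0$, the components of the same strata are contractible or homotopy circles. The Leray spectral sequence then has two rows, and $\Conf_m$ has homological dimension $m-1$.
\end{proof}

\subsection{Polynomial functions.}
A rational-valued function on a finitely generated group $\Gamma$ is {\em polynomial} if its linear extension vanishes on a power of the augmentation ideal. Such functions form a Hopf algebra $\Pol(\Gamma)$. They are preserved by translations, inversion and pullbacks under homomorphisms. By Magnus' theorem, they separate the points of $\Omega=\Phi^n$. Call a module {\em unipotent} if it is a union of finite-dimensional submodules, each annihilated by a power of the augmentation ideal. Unipotent $\Gamma$-modules are the same as $\Pol(\Gamma)$-comodules. The group $P_m$ acts trivially on $\I^l/\I^{l+1}$, so the $P_m$-module $\Pol(\Omega)$ is unipotent.

\begin{lemma}\label{pol}
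Let $n>0$. Then

a) $H^e(P_m;\Pol(\Omega))=0$ for $e>m-v$;

b) if $v=m$, the $P_m$-invariant polynomial functions separate the $P_m$-orbits in $\Omega$.
\end{lemma}

\begin{proof}
a) Define graded $P_i$-modules $M_i$ by $M_m=\Pol(\Omega)$ and
$$M_{i-1}=H^0(F_i;M_i)\oplus H^1(F_i;M_i),$$
where the degree in the second summand is raised by 1. By the Hochschild--Serre spectral sequences, it suffices to show that $H^1(F_i;M_i)=0$ for $2\le i\le v$.

The group $P_{i-1}$ acts trivially on $H^*(F_i;\Q)$, because pure braids take meridians to their conjugates. So all the modules $M_i$ are unipotent. For $i\le v$, Lemma~\ref{comb} gives an action of the algebra $\Pol(F_i)$ on $\Pol(\Omega)$, by multiplication by the functions $a\circ c_i$. This action commutes with $K_i$ and is $K_{i-1}$-equivariant. It therefore descends to an $F_i$-equivariant action on $M_i$, and $M_i$ is a Hopf module over $\Pol(F_i)$. The fundamental theorem on Hopf modules \cite[Theorem 4.1.1]{Sw} now gives
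$$M_i\simeq\Pol(F_i)\otimes M_i^{F_i}.$$

It remains to check that $H^1(F;\Pol(F))=0$ for a free group $F$ with generators $x_a$. This group is the cokernel of the map $f\mapsto\big(g\mapsto f(gx_a)-f(g)\big)_a$. The augmentation ideal is the free left module on the elements $x_a-1$. So for any polynomial functions $f_a$, the conditions $f(1)=0$ and $f(g(x_a-1))=f_a(g)$ define a polynomial function $f$. Hence the cokernel is zero.

b) Let $f\in\Pol(\Omega)$ be $K_i$-invariant, and put $f'(\omega)=f(c_i(\omega)^{-1}\omega)$. This function is $K_{i-1}$-invariant and agrees with $f$ on the normal forms. By unipotence, $f(g^{-1}\omega)$ for $g\in F_i$ is a finite sum of products $a(g)f''(\omega)$ of polynomial functions. So $f'$ is polynomial. Applying this for $i=m,\dots,2$, we replace any polynomial function by a $P_m$-invariant one with the same values on the normal forms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fincol}]
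We use Lemma~\ref{cube}.

a) The part of $W^N_\Delta$ with $n\ge km$ active passes has dimension $\Delta+2m-n$, as in the proof of Lemma~\ref{trunc}. Apply (H2).

b) Let $n>0$. By Lemma~\ref{trunc}, the direct limit of the duals of $h_{e+n-2m}(X^N(j))$ is $H^e(B(j);o\otimes\Pol(\Omega))$. The components of $B(j)$ are spaces $K(P_m\times\Z,1)$, so by Lemma~\ref{pol}a this group vanishes for $e>m-v+1$. For $n=0$ the same bound is contained in Lemma~\ref{trunc}. This is the bound of Proposition~\ref{cd}a. Now apply the resolution (\ref{mv}) to the sets $U_i^N$ and stratify its terms as before. Dualizing the resulting finite spectral sequence and passing to the limit over $N$, we again obtain (\ref{bound}).

c) Let $j=(k-1,\dots,k-1)$ and $N\ge km$. The preimage of $U_i$ in $Q^N$ is contained in $U_i^N$. The preimage of $\bigcap U_i$ meets $X^N(j)$ exactly in $X(j)$. Hence the construction of $\rho$ gives a commutative square
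$$\begin{array}{ccc}
h_{q+m}(W)&\longrightarrow&h_q(X(j))\\
\downarrow&&\downarrow\\
h_{q+m}(W^N)&\longrightarrow&h_q(X^N(j)).
\end{array}$$
It suffices to show that no nonzero element is annihilated by the right arrow for all $N$. We check this over one component of $B(j)$.

The factor $\Z$ of $P_m\times\Z$ acts on $V=o\otimes\Q[\Omega/P_m]$ through a finite cyclic group $\Gamma$, because the orbits of the circle action are closed loops in $X(j)$. Since $P_m$ acts freely on $\Omega$, the groups $H_0$ and $H_1$ with coefficients in $o\otimes\Q[\Omega]$ are the coinvariants $V_\Gamma$ and the invariants $V^\Gamma$. Let $V_l$ be the space of $P_m$-coinvariants of $o\otimes\Q[\Omega]/\I^l$. The groups $H_0$ and $H_1$ with coefficients in $o\otimes\Q[\Omega]/\I^l$ map naturally to $(V_l)_\Gamma$ and $V_l^\Gamma$. By Lemma~\ref{pol}b, the algebra of invariant polynomial functions separates the orbits, so $V\to\varprojlim V_l$ is injective. As $\Gamma$ is finite, it remains injective on invariants and on coinvariants.
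\end{proof}

\subsection{Proof of Theorem~\ref{complete}.}
Put $A^q(m)=\varinjlim_N h_q(\sigma_m^N)^*$. Every element of this space defines a class of finite order. There are exact sequences
$$A^q(m-1)\to A^q(m)\to\varinjlim_N L_q^N(m)^*\to A^{q+1}(m-1).$$
By Proposition~\ref{fincol}b and induction, $A^q(m)=0$ for $q>q_m+1$. Hence the middle map is onto for $q\ge q_m$.

Let $x\in H_q(Y_k)$ be nonzero; we may assume that $q>0$. By Proposition~\ref{conv}, there is a least $m$ for which its image in $h_q(R_m)$ is nonzero. By (\ref{ses}) this image is an element $x_m\in L_q(m)$, and $q\ge q_m$. If $\rho(x_m)\ne0$, then Proposition~\ref{fincol}c gives a linear function on some $L_q^N(m)$ which does not vanish on $x_m$. It lifts to $A^q(m)$, and we obtain a class of finite order detecting $x$.

By Propositions~\ref{col} and~\ref{circle}, $\rho(x_m)$ can vanish only if $m=1$ and $q=k-3$. Then $x$ lies in the subspace (\ref{kernel}) of $H_{k-3}(Y_k)=G_1\otimes\Q$. For odd $k$ this subspace is zero, and the theorem is proved.

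It remains to show that for even $k$ an element $x$ of (\ref{kernel}) has zero image in $h_{k-3}(\sigma^N)$ for every $N\ge k$. By Proposition~\ref{fincol}a, this group injects into $h_{k-3}(\sigma_1^N)$. So it is enough to show that $x$ dies in $L^N_{k-3}(1)$. Write $\A_\Q=\A\otimes\Q$, and consider the composition
$$\Q[\Omega]=\A_\Q^{\otimes k}\to G_1\otimes\Q\to L^N_{k-3}(1)=h_{k-2}(W^N).$$
It factors through the group $h_{k-2}$ of the open subset $X^N(k)\subset W^N$. By Lemma~\ref{trunc} it annihilates $\I^{N-k+1}$, and hence every tensor with a factor in $\A_\Q^{N+1}$. So the map $G_1\otimes\Q\to L^N_{k-3}(1)$ factors through
$$C^\lambda_{k-1}(\A_\Q/\A_\Q^{N+1})\big/\,b\,C^\lambda_k(\A_\Q/\A_\Q^{N+1}).$$
Since $x$ is a cycle, its image here lies in the reduced cyclic homology of $\Q[t]/(t-1)^{N+1}$ in the odd dimension $k-1$. The cyclic homology of a truncated polynomial algebra over $\Q$ vanishes in odd dimensions \cite[\S~5.4]{L}. So this image is zero. \qed

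\begin{remark}
The exceptional line is spanned by the Chern character of the unit $t$, which is represented by $(t^{-1}-1)\otimes(t-1)\otimes\dots\otimes(t^{-1}-1)\otimes(t-1)$, see \cite[\S~8.4]{L}. Geometrically, it is the class of a small $(k-3)$-sphere linking the discriminant at a curve whose $k$-fold point has the labels $-\frac12,\frac12,\dots,-\frac12,\frac12$. It corresponds to the form $dt/t$, which is not exact over the Laurent polynomials but becomes exact over rational power series in $t-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} V.~I.~Arnold, {\em Plane curves, their invariants, perestroikas and classifications}, Adv. Soviet Math. {\bf 21}, AMS, 1994, 33--91.

\bibitem{A2} V.~I.~Arnold (ed.), {\em Arnold's Problems}, Springer and Phasis, 2004.

\bibitem{AS} G.~Arone and F.~\v Sar\v cevi\'c, {\em Intrinsic convergence of the homological Taylor tower for $r$-immersions in $\R^n$}, Homology Homotopy Appl. {\bf 26} (2024), no.~2, 163--192.

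\bibitem{BW} A.~Bj\"orner and V.~Welker, {\em The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. {\bf 110} (1995), 277--313.

\bibitem{Bu} D.~Burghelea, {\em The cyclic homology of the group rings}, Comment. Math. Helv. {\bf 60} (1985), 354--365.

\bibitem{DG} P.~Deligne and A.~B.~Goncharov, {\em Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 1--56.

\bibitem{DT} N.~Dobrinskaya and V.~Turchin, {\em Homology of non-$k$-overlapping discs}, Homology Homotopy Appl. {\bf 17} (2015); arXiv:1403.0881.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, {\em Introduction to the $h$-Principle}, AMS, 2002.

\bibitem{FN} E.~Fadell and L.~Neuwirth, {\em Configuration spaces}, Math. Scand. {\bf 10} (1962), 111--118.

\bibitem{L} J.-L.~Loday, {\em Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem{M} A.~B.~Merkov, {\em Vassiliev invariants classify plane curves and doodles}, Sb. Math. {\bf 194} (2003), 1301--1330.

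\bibitem{N} T.~Nowik, {\em Order one invariants of planar curves}, Adv. Math. {\bf 220} (2009); arXiv:0712.4071.

\bibitem{Sm} S.~Smale, {\em Regular curves on Riemannian manifolds}, Trans. Amer. Math. Soc. {\bf 87} (1958), 492--512.

\bibitem{Sw} M.~E.~Sweedler, {\em Hopf Algebras}, Benjamin, 1969.

\bibitem{T} V.~Tchernov, {\em Arnold-type invariants of curves on surfaces}, J. Knot Theory Ramifications {\bf 8} (1999); arXiv:math/9906125.

\bibitem{V1} V.~A.~Vassiliev, {\em Complements of Discriminants of Smooth Maps: Topology and Applications}, revised ed., AMS, 1994.

\bibitem{V2} V.~A.~Vassiliev, {\em On finite order invariants of triple points free plane curves}, AMS Transl. Ser.~2, {\bf 194} (1999); arXiv:1407.7227.

\end{thebibliography}

\end{document}
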